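\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{^{\rm T}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Small Delay and Correlation Time Limit for General Gaussian Noise: An Exact Criterion and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a delay equation with multiplicative colored noise as the delays and the correlation times tend to zero. Hottovy, McDaniel and Wehr found the limiting equation for Ornstein-Uhlenbeck noise with all time scales proportional, and left open the case of a noise specified by its covariance function. We settle this case for stationary Gaussian noise. The limit exists for all ratios of delay to correlation time, including zero and infinity, if and only if the improper integral of the covariance converges. We also find the necessary and sufficient condition for finite ratios. For a class of noises containing the Ornstein-Uhlenbeck process, we bound the uniform error by $C(\sqrt{\delta}+\sqrt{\tau\log(1/\tau)})$, where $\delta$ is the largest delay and $\tau$ the largest correlation time. The bound needs no relation between the time scales, and its order is optimal throughout this range.
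\end{abstract}

\section{Introduction}\label{sec:intro}

A system with feedback usually reacts to its own state after a short delay, and the noise that drives it usually has a short but positive correlation time. When both times are small, one would like to replace the resulting stochastic differential delay equation (SDDE) by a stochastic differential equation (SDE) with white noise. If the noise is multiplicative, the SDE acquires a drift that depends on the ratio of the two times. This effect was measured in an electrical circuit \cite{pesce} and analyzed for a Taylor-expanded model in \cite{mcdaniel}; see also the review \cite{volpe}.

Hottovy, McDaniel and Wehr \cite{HMW} proved the limit theorem for the SDDE itself. Their noises are independent Ornstein-Uhlenbeck (OU) processes, their coefficients are bounded, and all delays and correlation times are fixed multiples of one parameter. They obtain convergence in probability, without a rate. They point out in \cite[Section 2]{HMW} that their method does not reach a noise given only by its covariance function.

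The two limits have also been studied separately. Without delay, Kelly and Melbourne \cite{KM} deduce convergence from an invariance principle for the noise and its iterated integrals. Sufficient conditions for the convergence of such integrals in Gaussian settings are given in \cite{FV,EKP}, and a related problem with two fast relaxation times is treated in \cite{PS}. Equations with a fixed delay and a rough driver were solved by Neuenkirch, Nourdin and Tindel \cite{NNT} using delayed iterated integrals. The delay is sent to zero, with the driver fixed, in \cite{BBR,QG}.

Here we characterize the stationary Gaussian noises for which the joint limit exists, remove every relation between the time scales, and find the optimal rate for the model of \cite{HMW}. We use the delayed iterated integrals of \cite{NNT}, the local expansions of Davie \cite{davie} and Gubinelli \cite{gubinelli}, and Gordin's martingale decomposition \cite{gordin}.

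The system is
\begin{equation}\label{sdde}
\dot x_t=f(x_t)+\sigma(\hat x_t)\xi_t,\qquad
\hat x_t=(x^1_{t-\delta_1},\dots,x^m_{t-\delta_m}),\qquad 0\le t\le T,
\end{equation}
where $f:\R^m\to\R^m$, $\sigma:\R^m\to\R^{m\times n}$ and $\delta_p\in[0,1]$. On $[-1,0]$ the solution equals a measurable past condition $x^-$. We put $\delta^*=\max_p\delta_p$. A \emph{noise} is a measurable, centered, stationary process $\xi$ in $\R^n$ with continuous covariance, and we write
\[
R(u)=E[\xi_u\xi_0\tp],\qquad G(t)=\int_0^tR(u)\,du .
\]
We assume, for a fixed constant $L$, that
\begin{equation}\label{past}
\text{either $x^-$ is $L$-Lipschitz, or }\ \delta^*E|\xi_0|^2\le L .
\end{equation}
The second alternative always holds in the setting of \cite{HMW}. Section~\ref{sec:disc} shows that \eqref{past} cannot simply be dropped.

The limiting equation is the It\^o SDE
\begin{equation}\label{limit}
d\bar x_t=(f+S)(\bar x_t)\,dt+\sigma(\bar x_t)\,dB_t,\qquad
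S(z)=\sum_{p=1}^m\partial_p\sigma(z)\,A_p\,\sigma_p(z),
\end{equation}
with $\bar x_0=x^-_0$. Here $B$ is a Brownian motion with covariance matrix $\Sigma$, the $A_p$ are $n\times n$ matrices, and $\sigma_p$ is the $p$th row of $\sigma$ written as a column.

\begin{theorem}\label{thm:general}
Let $f$ and the first derivatives of $\sigma$ be locally Lipschitz, and let $x^-$ be deterministic and bounded. Let $x^\e$ solve \eqref{sdde} with Gaussian noises $\xi^\e$ and delays $\delta_p^\e\to0$ satisfying \eqref{past}. Suppose that the functions $G^\e$ are uniformly bounded on $[0,T]$ and that, as $\e\to0$,
\[
G^\e(t)\to\Gamma\ \text{ for a.e. }t\in(0,T),\qquad \Gamma-G^\e(\delta^\e_p)\to A_p .
\]
Suppose that the solution $\bar x$ of \eqref{limit} with $\Sigma=\Gamma+\Gamma\tp$ does not explode on $[0,T]$. Then $x^\e$ exists on $[0,T]$ with probability tending to one, and $x^\e\to\bar x$ in law in $C([0,T],\R^m)$.
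\end{theorem}

The noise need not be Markov, its components may be correlated and have unrelated correlation times, and its covariance need not be absolutely integrable.

For noises obtained by rescaling there is a converse. Let $\xi^\e_t=\e^{-1/2}\eta_{t/\e}$ for a fixed noise $\eta$, and let $R$ and $G$ refer to $\eta$, so that $G^\e(t)=G(t/\e)$. We say that $\eta$ has a \emph{diffusion limit for all ratios} if there are matrices $\Sigma$ and $A(c)$, $c\in[0,\infty]$, with the following property. For all $m$ and $T$, all smooth compactly supported $f$ and $\sigma$, the past $x^-=0$, and all delays with $\delta^\e_p\to0$ and $\delta_p^\e/\e\to c_p\in[0,\infty]$, the process $x^\e$ converges in law to the solution of \eqref{limit} with $A_p=A(c_p)$. A \emph{diffusion limit for finite ratios} is defined in the same way with $[0,\infty)$ in place of $[0,\infty]$. Put $\Theta(M)=(\tr M)^2-\tr(M^2)$.

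\begin{theorem}\label{thm:iff}
Let $\eta$ be a Gaussian noise.
\begin{enumerate}
\item[(i)] It has a diffusion limit for all ratios if and only if $\Gamma=\lim_{t\to\infty}G(t)$ exists.
\item[(ii)] It has a diffusion limit for finite ratios if and only if there is a matrix $\Gamma$ such that, as $N\to\infty$,
\begin{gather*}
{\rm(a)}\quad \frac1N\int_0^NG(u)\,du\to\Gamma,\qquad\qquad
{\rm(b)}\quad \frac1N\int_0^N|R(u)|^2du\to0,\\
{\rm(c)}\quad \frac1N\int_0^N\Big(1-\frac uN\Big)\,\Theta\big(\Gamma-G(u)\big)\,du\to0 .
\end{gather*}
\end{enumerate}
In both cases $\Sigma=\Gamma+\Gamma\tp$ and $A(c)=\Gamma-G(c)$, with $A(\infty)=0$ in case (i). The convergence then holds for all coefficients and past conditions allowed in Theorem~\ref{thm:general}.
\end{theorem}

To state a rate we need the noise and the Brownian motion on one probability space. Let $W$ be a two-sided standard Wiener process in $\R^n$. For a kernel $\varphi\in L^2(\R_+,\R^{n\times n})$ with tail $\Phi(u)=\int_u^\infty\varphi$, set
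\begin{equation}\label{ma}
\xi_t=\int_{-\infty}^t\varphi(t-s)\,dW_s,\qquad Z_t=\int_{-\infty}^t\Phi(t-s)\,dW_s ,
\end{equation}
and assume
\begin{equation}\label{kernel}
\int_0^\infty|\varphi|\le L,\qquad \Phi(0)=I,\qquad |\Phi(u)|\le Le^{-u/\tau}.
\end{equation}
The OU noise of \cite{HMW} is the case $\Phi(u)=\diag(e^{-u/\tau_j})$, $\tau=\max_j\tau_j$. It satisfies \eqref{kernel} with $L=n$ whatever the $\tau_j$ are, and $Z^j=\tau_j\xi^j$. The past may now be random. For $t\ge0$ let $\F_t$ be generated by $x^-$ and $(W_s)_{s\le t}$. We assume that $(W_t)_{t\ge0}$ is independent of $\F_0$. We write $\|\cdot\|_q$ for the $L^q(P)$ norm.

\begin{theorem}\label{thm:rate}
Let $f$ be bounded and continuous, and let $\sigma$ be bounded with bounded Lipschitz first derivatives. Assume \eqref{past}, \eqref{ma}, \eqref{kernel} and $\delta^*+\tau\le\frac12\min(1,T)$. Let $x$ be an adapted solution of \eqref{sdde}.
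\begin{enumerate}
\item[(i)] Let $f$ be Lipschitz, and let $\bar x$ solve \eqref{limit} with $B=W$ and $A_p=\int_{\delta_p}^\infty R$. For every $q\in[2,\infty)$,
\begin{align}
\Big\|\sup_{t\le T}|x_t-\bar x_t+\sigma(\bar x_t)Z_t|\Big\|_q&\le C\sqrt{\delta^*+\tau},\label{rate1}\\
\Big\|\sup_{t\le T}|x_t-\bar x_t|\Big\|_q&\le C\Big(\sqrt{\delta^*}+\sqrt{\tau\log(1/\tau)}\Big).\label{rate2}
\end{align}
The constant depends only on $q,m,n,T,L$ and the bounds on $f$ and $\sigma$.
\item[(ii)] For OU noise with $\tau_j=d_j\e$ and $\delta_p=c_p\e$, in the setting of (i),
\begin{equation}\label{const}
\frac{\sup_{t\le T}|x_t-\bar x_t|}{\sqrt{\e\log(1/\e)}}\longrightarrow
\max_{t\le T}\big\|\sigma(\bar x_t)\diag(\sqrt{d_j})\big\|_{\rm op}
\end{equation}
in every $L^q$, $q<\infty$, as $\e\to0$. Moreover, there is one system with OU noise for which the reverse of \eqref{rate2} holds, with another positive constant, for all sufficiently small $\delta^*$ and $\tau$.
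\item[(iii)] Let $f$ be only continuous and bounded. Consider any family of kernels and delays with $\delta^*+\tau\to0$ and $\int_{\delta_p}^\infty R\to A_p$. If strong uniqueness holds for \eqref{limit} with $B=W$, then $\sup_{t\le T}|x_t-\bar x_t|\to0$ in probability.
\end{enumerate}
\end{theorem}

For OU noise $\int_{\delta_p}^\infty R=\diag(\frac12e^{-\delta_p/\tau_j})$. Thus the theorem of \cite{HMW} is part (iii) for OU noise with proportional time scales.

Section~\ref{sec:noise} collects the estimates on the noise. The three theorems are proved in Sections~\ref{sec:general}, \ref{sec:iff} and \ref{sec:rate}. Section~\ref{sec:iff} also contains a result for non-Gaussian noise. Section~\ref{sec:disc} discusses the hypotheses through examples, and Section~\ref{sec:concl} concludes.

\section{Colored noise processes}\label{sec:noise}

For a path $u$ we write $u_{s,t}=u_t-u_s$. The norm $|\cdot|$ is Euclidean, for both vectors and matrices. We often omit the index $\e$. Define
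\[
X_t=\int_0^{t\vee0}\xi_u\,du,\qquad
\XX^d_{s,t}=\int_s^t\xi_u\,X_{s-d,u-d}\tp\,du\qquad(d\ge0,\ 0\le s\le t).
\]
Note that $X$ vanishes at negative times. For $s\le r\le t$ we have Chen's relation
\begin{equation}\label{chen}
\XX^d_{s,t}=\XX^d_{s,r}+\XX^d_{r,t}+X_{r,t}X_{s-d,r-d}\tp .
\end{equation}
The Brownian counterpart of $\XX^d$ is the It\^o integral $\BB_{s,t}=\int_s^tdB_u\,B_{s,u}\tp$. For a stationary noise and $u,a,b\ge0$,
\begin{equation}\label{G}
E[\xi_uX_{a,b}\tp]=G(u-a)-G(u-b),\qquad G(-t)=-G(t)\tp .
\end{equation}

The next lemma shows that the iterated integrals of a Gaussian noise are controlled by $G$ alone. No bound on $\int|R|$ is needed.

\begin{lemma}\label{lem:gauss}
Let $\xi$ be a measurable centered Gaussian process on $[0,T]$ with bounded variance, not necessarily stationary. Suppose that $|E[\xi_uX_{a,b}\tp]|\le\kappa$ for $u,a,b\in[0,T]$. Then for all $d\ge0$ and $q<\infty$,
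\[
\|X_{s,t}\|_q^2+\|\XX^d_{s,t}\|_q\le C_{q,n}\,\kappa\,(t-s).
\]
\end{lemma}

\begin{proof}
The bounds on $E|X_{s,t}|^2$ and $|E\XX^d_{s,t}|$ follow by integrating the hypothesis. Fix $j,l$ and put $U_u=X^j_u$ and $V_u=X^l_{u-d}$. Let $Q$ and $Q'$ be the $(j,l)$ entries of $\XX^d_{s,t}$ and $\XX^d_{s',t'}$, so that $Q=\iint_{s<r<u<t}\dot V_r\dot U_u$. By Wick's theorem,
\[
\Cov(\dot V_r\dot U_u,\dot V_{r'}\dot U_{u'})
=E[\dot V_r\dot V_{r'}]E[\dot U_u\dot U_{u'}]+E[\dot V_r\dot U_{u'}]E[\dot U_u\dot V_{r'}].
\]
Integrate the first product in $r$ and $u'$, and the second in $r$ and $r'$. This gives
\begin{equation}\label{cov}
\Cov(Q,Q')=\int_s^t\!\!\int_{s'}^{t'}\!\Big(E[V_{s,u}\dot V_v]E[\dot U_uU_{v,t'}]+E[V_{s,u}\dot U_v]E[\dot U_uV_{s',v}]\Big)dv\,du .
\end{equation}
Each expectation is at most $\kappa$ in absolute value, so $\Var Q\le2\kappa^2(t-s)^2$. Finally, all $L^q$ norms are equivalent on the closed span of Gaussian polynomials of degree at most two \cite[Chapter 5]{janson}.
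\end{proof}

We will use bounds of this kind in the form
\begin{equation}\label{mom}
\|X_{s,t}\|_q^2+\|\XX^d_{s,t}\|_{q/2}\le C(t-s),\qquad 0\le s\le t\le T .
\end{equation}
If \eqref{mom} holds for $d=0,\delta_1,\dots,\delta_m$ and $0<\alpha<\frac12-\frac1q$, then
\[
K_\alpha=\sup_{0\le s<t\le T}\frac{|X_{s,t}|+\sum_p|\XX^{\delta_p}_{s,t}|^{1/2}}{(t-s)^\alpha}
\]
is bounded in $L^q$ in terms of $C,q,\alpha,m,n,T$ only. This is the Kolmogorov criterion for rough paths \cite[Theorem 3.1]{FH}, applied to each path $(X_t,X_{t-\delta_p})$. Indeed, the iterated integrals of that path are $\XX^0$, a shift of $\XX^0$, $\XX^{\delta_p}$, and $X_{s-\delta_p,t-\delta_p}X_{s,t}\tp-(\XX^{\delta_p}_{s,t})\tp$.

Now consider the moving average \eqref{ma}. For $u\ge0$ we have $R(u)=\int_0^\infty\varphi(u+v)\varphi(v)\tp dv$. Hence $\int_0^\infty|R|\le L^2$, and Lemma~\ref{lem:gauss} applies with $\kappa=2L^2$. The stochastic Fubini theorem and the It\^o isometry give, for $0\le s\le t$,
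\begin{equation}\label{Z}
X_{s,t}=W_{s,t}-Z_{s,t},\qquad E[Z_t\xi_s\tp]=\int_{t-s}^\infty R,\qquad \|Z_t\|_q\le C\sqrt\tau .
\end{equation}
In particular $\|Z_{s,t}\|_q\le C\sqrt{t-s}$. By Kolmogorov's criterion, the supremum of $|Z|$ over an interval of length $\tau$ has mean at most $C\sqrt\tau$. By Gaussian concentration it has sub-Gaussian tails on the scale $\sqrt\tau$. Taking the maximum over at most $1+T/\tau$ intervals, we get
\begin{equation}\label{supZ}
\Big\|\sup_{0\le t\le T}|Z_t|\Big\|_q\le C\sqrt{\tau\log(1/\tau)}\qquad(\tau\le1/2).
\end{equation}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Section~\ref{sec:crit} states a convergence criterion that involves only the noise. Section~\ref{sec:derive} proves it by a local expansion of the solution, uniform in the delays. Section~\ref{sec:verify} checks the criterion for Gaussian noise.

\subsection{Convergence of solutions of SDDEs}\label{sec:crit}

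\begin{proposition}\label{prop:crit}
Let $f$, $\sigma$ and $x^-$ be as in Theorem~\ref{thm:general}. Let the noises $\xi^\e$, not necessarily Gaussian, and the delays $\delta^\e_p\to0$ satisfy \eqref{past} and the following two conditions.
\begin{condition}\label{c1}
For some $q>6$, \eqref{mom} holds for $d=0,\delta_1,\dots,\delta_m$, uniformly in $\e$.
\end{condition}
\begin{condition}\label{c2}
The finite-dimensional distributions of $(X_t,(\XX^{\delta_p}_{0,t})_p)$ converge to those of $(B_t,(\BB_{0,t}+tA_p)_p)$.
\end{condition}
\noindent If the solution of \eqref{limit} does not explode on $[0,T]$, then the conclusion of Theorem~\ref{thm:general} holds.
\end{proposition}

A limit point of $x^\e$ is not known in advance to be adapted, since the past of a general noise may determine its future. To identify it we use the following form of a uniqueness result of Davie \cite[Section 4]{davie}. We include a proof in the version we need.

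\begin{lemma}\label{lem:davie}
Let $b$ be bounded and Lipschitz, let $\sigma$ be bounded with bounded Lipschitz derivatives, and put
\[
\Xi_{s,t}(v)=b(v)(t-s)+\sigma(v)B_{s,t}+\sum_p\partial_p\sigma(v)\BB_{s,t}\sigma_p(v).
\]
Let $z$ be a continuous process, not necessarily adapted, with $z_0$ deterministic. Suppose that $|z_{s,t}-\Xi_{s,t}(z_s)|\le M(t-s)^\gamma$ for all $0\le s\le t\le T$, where $\gamma\in(1,\frac32)$ and $M$ is an a.s.\ finite random variable. Then $z$ is a.s.\ the solution of the It\^o equation $dz=b(z)\,dt+\sigma(z)\,dB$.
\end{lemma}

\begin{proof}
Let $\psi_{s,t}(v)$ be the continuous stochastic flow of the It\^o equation \cite{kunita}, and set $r_{s,t}(v)=\psi_{s,t}(v)-v-\Xi_{s,t}(v)$. Taylor's formula and the Burkholder-Davis-Gundy (BDG) inequality give $\|r_{s,t}(v)\|_q\le C(t-s)^{3/2}$ for every $q$. Both $\psi_{s,t}$ and $r_{s,t}$ are Lipschitz as maps from $\R^m$ to $L^q$, uniformly in $s,t$. Interpolation gives
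\[
\|r_{s,t}(v)-r_{s,t}(v')\|_q\le C(t-s)^{3(1-\theta)/2}|v-v'|^\theta,\qquad 0<\theta<1 .
\]
Fix a ball $\mathcal O$. By Kolmogorov's criterion in $v$, we have $\|\sup_{\mathcal O}|r_{s,t}|\|_q\le C(t-s)^{\gamma'}$ for all $\gamma'<\frac32$ and all $q$. Likewise, for $\beta<1$, the $\beta$-H\"older constant of $\psi_{s,t}$ on $\mathcal O$ is bounded in every $L^q$, uniformly in $s,t$.

Choose $\beta<1$ and $\lambda>0$ with $\beta\gamma>1+\lambda$. Fix $t$ and let $t_k=kt/N$. By Markov's inequality and a union bound, with probability tending to one as $N\to\infty$, the following holds for all $k$: $\sup_{\mathcal O}|r_{t_k,t_{k+1}}|\le N^{-\gamma}$, and the H\"older constant of $\psi_{t_k,t}$ is at most $N^\lambda$. Suppose in addition that $M\le M_0$ and that $z$ stays in $\mathcal O$ at distance at least one from its boundary. Then $|z_{t_{k+1}}-\psi_{t_k,t_{k+1}}(z_{t_k})|\le CN^{-\gamma}$. The flow property holds for all starting points simultaneously, so for large $N$
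\[
|z_t-\psi_{0,t}(z_0)|\le\sum_{k<N}\big|\psi_{t_{k+1},t}(z_{t_{k+1}})-\psi_{t_{k+1},t}(\psi_{t_k,t_{k+1}}(z_{t_k}))\big|\le CN^{1+\lambda-\beta\gamma}.
\]
Let $N\to\infty$, and then let $M_0$ and the radius of $\mathcal O$ tend to infinity.
\end{proof}

\subsection{Derivation of the limiting equation}\label{sec:derive}

For now let $f$ be bounded, let $\sigma$ be bounded with bounded Lipschitz derivatives, and let $2\delta^*\le T$. We argue for a fixed path $\xi\in L^2(0,T)$. Constants do not depend on this path or on the delays. Put $Y_t=\sigma(\hat x_{t\vee0})$, let $Y^p_t$ be its $p$th row written as a column, and abbreviate $s_p=s-\delta_p$. The remainders of first and second order are
\begin{align*}
\rho_{s,t}&=x_{s,t}-Y_sX_{s,t},\\
J_{s,t}&=\rho_{s,t}-\int_s^tf(x_u)\,du-\sum_p\partial_p\sigma(\hat x_s)\,\XX^{\delta_p}_{s,t}\,Y^p_{s_p}.
\end{align*}
They satisfy
\begin{equation}\label{split}
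\rho_{s,t}=\rho_{s,r}+\rho_{r,t}+Y_{s,r}X_{r,t}.
\end{equation}

We first deal with the past condition. Under the first alternative in \eqref{past}, set $t_*=0$ and $\Lambda=1$. Otherwise set $t_*=2\delta^*$ and $\Lambda^2=1+\int_0^{2\delta^*}|\xi|^2$. In both cases $E\Lambda^2\le1+2L$, and
\begin{equation}\label{layer}
\begin{aligned}
&|x_{s,t}|\le C\Lambda\sqrt{t-s}&&\text{on }[0,t_*],\\
&|Y_{s,t}|\le C\Lambda\sqrt{t-s},\quad|\rho_{s,t}|\le C\Lambda^2(t-s)&&\text{on }[t_*-\delta^*,t_*].
\end{aligned}
\end{equation}
In the first case this holds because $Y$ is constant and $\rho_{s,t}=x^-_{s,t}$ at negative times. In the second it follows from the Cauchy-Schwarz inequality, applied first to \eqref{sdde} and then to $\rho_{s,t}=\int_s^t(f(x_u)+Y_{s,u}\xi_u)\,du$.

\begin{lemma}\label{lem:apriori}
Let $\alpha\in(\frac13,\frac12)$ and $K=\Lambda+K_\alpha$. Then
\[
|x_{s,t}|\le CK^6(t-s)^\alpha\ \text{ on }[0,T],\qquad
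|J_{s,t}|\le CK^6(t-s)^{3\alpha}\ \text{ on }[t_*,T].
\]
\end{lemma}

\begin{proof}
Let $t_*\le s\le r\le t$, and define $v\in\R^m$ by $v^p=Y^p_{s_p}\cdot X_{s_p,r_p}$. By \eqref{chen} and \eqref{split},
\begin{align*}
J_{s,t}-J_{s,r}-J_{r,t}={}&\Big(Y_{s,r}-\sum_pv^p\partial_p\sigma(\hat x_s)\Big)X_{r,t}\\
&+\sum_p\Big(\partial_p\sigma(\hat x_r)\XX^{\delta_p}_{r,t}Y^p_{r_p}-\partial_p\sigma(\hat x_s)\XX^{\delta_p}_{r,t}Y^p_{s_p}\Big).
\end{align*}
We have $\hat x^p_{s,r}=v^p+\rho^p_{s_p,r_p}$. Replace $\sigma(\hat x_r)$ by $\sigma(\hat x_s+v)$ using the Lipschitz bound, and then apply Taylor's formula. We obtain
\begin{multline}\label{key}
|J_{s,t}-J_{s,r}-J_{r,t}|\le C\sum_p\big(|X_{s_p,r_p}|^2+|\rho_{s_p,r_p}|\big)|X_{r,t}|\\
+C\sum_p\big(|\hat x_{s,r}|+|Y_{s_p,r_p}|\big)|\XX^{\delta_p}_{r,t}| .
\end{multline}
By continuity of $Y$ and $X$, we have $|J_{s,t}|\le o(1)\int_s^t|\xi|$ uniformly as $t-s\to0$. So the sums of $J$ over fine partitions tend to zero, and
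\begin{equation}\label{dyadic}
J_{s,t}=\sum_{N\ge0}\ \sum_{[u,u']}\big(J_{u,u'}-J_{u,(u+u')/2}-J_{(u+u')/2,u'}\big),
\end{equation}
where the inner sum runs over the $2^N$ dyadic subintervals of $[s,t]$ of generation $N$.

Write $w=K(t-s)^\alpha$ and let $\theta\in(0,1]$. Let $a$ be the supremum of $|\rho_{s,t}|/w^2$ over $t_*-\delta^*\le s<t\le T$ with $w\le\theta$. It is finite: since $\xi\in L^2$, the path $Y$ is $\frac12$-H\"older on this interval, and $|\rho_{s,t}|$ is at most a path-dependent multiple of $t-s$.

For the same pairs $s,t$, the definition of $\rho$ gives $|x_{s,t}|\le C(1+a)w$. The same bound follows for $|Y_{s,t}|$, using \eqref{layer} before time $t_*$. A shift by $\delta_p$ does not change the length of an interval, so the right side of \eqref{key} is at most $C(1+a)w^3$. Since $3\alpha>1$, \eqref{dyadic} gives, for $s\ge t_*$ and $w\le\theta$,
\[
|J_{s,t}|\le C(1+a)w^3,\qquad|\rho_{s,t}|\le Cw^2+C(1+a)w^3 .
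\]
By \eqref{layer} and \eqref{split} with $r=t_*$, the second bound also holds when $s<t_*$. Hence $a\le C+C(1+a)\theta$. We fix $\theta$ with $C\theta\le\frac12$ and conclude that $a\le C$. Together with \eqref{layer}, this proves the lemma for intervals with $w\le\theta$.

A longer interval is a union of at most $1+T(K/\theta)^{1/\alpha}\le CK^3$ such intervals. So $|x_{s,t}|\le CK^3$, and therefore $|J_{s,t}|\le CK^3$. Since now $w>\theta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Suppose first that $f$ and $\sigma$ have compact support. Choose $\alpha\in(\frac13,\frac12-\frac1q)$. By Condition~\ref{c1}, the variables $K=K^\e$ are tight. By Lemma~\ref{lem:apriori} and \eqref{chen}, the paths $x^\e$, $X$ and $\XX^{\delta_p}_{0,\cdot}$ are tight in the uniform topology. Along a subsequence, use Skorokhod's representation to make these paths and $K^\e$ converge almost surely. Call the limit of $x^\e$ by the name $z$. By Condition~\ref{c2} and \eqref{chen},
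\[
X\to B,\qquad\XX^{\delta_p}_{s,t}\to\BB_{s,t}+(t-s)A_p .
\]
For $s>0$ we also have $\hat x_s\to z_s$ and $Y_{s_p}\to\sigma(z_s)$. We can therefore pass to the limit in Lemma~\ref{lem:apriori} for $s>0$, and extend the result to $s=0$ by continuity. Replacing $\int_s^tf(z_u)\,du$ by $f(z_s)(t-s)$ costs a random multiple of $(t-s)^{1+\alpha}$. Thus $z$ satisfies the hypothesis of Lemma~\ref{lem:davie} with $b=f+S$ and $\gamma=3\alpha$. Every limit point therefore solves \eqref{limit}.

In general, multiply $f$ and $\sigma$ by a smooth cutoff equal to one on a large open cube containing the range of $x^-$. Neither \eqref{sdde} nor \eqref{limit} is changed until its solution leaves the cube. By the case just proved and the portmanteau theorem, the upper limit of the probability that $x^\e$ leaves the cube by time $T$ is at most the corresponding probability for $\bar x$. The latter tends to zero as the cube grows.
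\end{proof}

\subsection{Verifying Conditions \ref{c1} and \ref{c2}}\label{sec:verify}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Condition~\ref{c1} follows from \eqref{G} and Lemma~\ref{lem:gauss}. By \eqref{G} and dominated convergence, $E[X_tX_s\tp]\to(s\wedge t)\Sigma$. So the finite-dimensional distributions of the Gaussian process $X$ converge to those of $B$. With $d=\delta_p$, we also have
\begin{equation}\label{mean}
E\XX^d_{0,t}=\int_d^t\big(G^\e(u)-G^\e(d)\big)\,du\qquad(t\ge d),
\end{equation}
which tends to $tA_p$. Let $t_k=kt/N$. By \eqref{chen},
\begin{equation}\label{riemann}
\XX^d_{0,t}=\sum_{k<N}X_{t_k,t_{k+1}}X_{t_k-d}\tp+\sum_{k<N}\XX^d_{t_k,t_{k+1}} .
\end{equation}
For fixed $N$, the first sum converges in law, jointly with $X$, to a Riemann sum for $\BB_{0,t}$. Its mean tends to zero, so the mean of the second sum tends to $tA_p$.

We claim that distinct terms of the second sum are asymptotically uncorrelated, entry by entry. Use \eqref{cov} with $s<t\le s'<t'$. In each product, the first factor is an entry of
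\[
G^\e\big(v-d'-(s-d)^+\big)-G^\e\big(v-d'-(u-d)^+\big),\qquad d'\in\{0,d\}.
\]
Since $G^\e\to\Gamma$ in $L^1(0,T)$ and $d\to0$, this tends to zero in $L^1([s',t'],dv)$ for each $u<t$. All factors are bounded, so the claim follows by dominated convergence.

By Lemma~\ref{lem:gauss}, the second sum in \eqref{riemann} therefore differs from $tA_p$ by at most $CN^{-1/2}+o(1)$ in $L^2$. The argument applies jointly to finitely many $t$ and $p$. Letting $\e\to0$ and then $N\to\infty$ gives Condition~\ref{c2}, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:iff}}\label{sec:iff}

In this section $\xi_t=\e^{-1/2}\eta_{t/\e}$. We first show that, for finite ratios, the ergodic theorem reduces the problem to the case without delay. We then compute the variance of $\XX^0$.

\subsection{Removing the delay}

\begin{proposition}\label{prop:transfer}
Let $\eta$ be an ergodic noise, not necessarily Gaussian, with $E|\eta_0|^q<\infty$ for some $q>6$. Suppose that \eqref{mom} holds for $d=0$, uniformly in $\e$, and that the finite-dimensional distributions of $(X_t,\XX^0_{0,t})$ converge to those of $(B_t,\BB_{0,t}+t\Gamma)$. If $\delta_p/\e\to c_p<\infty$, then \eqref{past} and Conditions~\ref{c1} and~\ref{c2} hold for small $\e$, with $A_p=\Gamma-G(c_p)$.
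\end{proposition}

\begin{proof}
The second alternative of \eqref{past} is clear. For $d=\delta_p$ we have
\begin{equation}\label{undelay}
\XX^d_{s,t}=\XX^0_{s,t}-\int_s^t\xi_uX_{u-d,u}\tp\,du+X_{s,t}X_{s-d,s}\tp .
\end{equation}
Now $\|\xi_u\|_q\le C\e^{-1/2}$ and $\|X_{u-d,u}\|_q\le C\e^{1/2}$. So the last two terms are at most $C(t-s)$ in $L^{q/2}$, which gives Condition~\ref{c1}. For $s=0$ the last term vanishes, and the integral differs by $o(1)$ in $L^1$ from
\begin{equation}\label{ergavg}
\e\int_0^{t/\e}\eta_v\int_0^{c_p}\eta_{v-r}\tp\,dr\,dv .
\end{equation}
By the ergodic theorem this tends to $tG(c_p)$, which gives Condition~\ref{c2}.
\end{proof}

\subsection{The variance of the iterated integral}

From now on $\eta$ is Gaussian. For a random matrix $M$ we write $\Var M=E|M-EM|^2$. Thus $\Var\BB_{0,t}=\frac12t^2(\tr\Sigma)^2$.

\begin{lemma}\label{lem:area}
Assume (a), and let $B$ have covariance $\Sigma=\Gamma+\Gamma\tp$. Then $E|X_{s,t}|^2+|E\XX^0_{s,t}|\le C(t-s)$ for all $\e>0$. As $\e\to0$, the covariance of $X$ converges to that of $B$, and $E\XX^0_{0,t}\to t\Gamma$. Furthermore,
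\begin{gather}
\Cov\big((\XX^0_{0,t})_{jl},X^j_{a,b}X^l_{c,d}\big)\to\Cov\big((\BB_{0,t})_{jl},B^j_{a,b}B^l_{c,d}\big),\label{cross}\\
\Var\XX^0_{0,1}=\Var\BB_{0,1}+2\int_0^1(1-u)\,\Theta\big(\Gamma-G(u/\e)\big)\,du+o(1).\label{var}
\end{gather}
\end{lemma}

\begin{proof}
Let $G^0=\Gamma$ on $(0,\infty)$ and $G^0=-\Gamma\tp$ on $(-\infty,0)$. For $\e\ge0$ put $F^\e(t)=\int_0^tG^\e$, so that $F^\e(-t)=F^\e(t)\tp$. By (a), $|F^\e(t)|\le C|t|$ and $F^\e\to F^0$ locally uniformly. By \eqref{G}, $E\XX^0_{s,t}=F^\e(t-s)$ and
\begin{equation}\label{F}
E[X_{a,b}X_{c,d}\tp]=F^\e(b-c)-F^\e(a-c)-F^\e(b-d)+F^\e(a-d).
\end{equation}
With $F^0$, the right side is the covariance of the increments of $B$. This proves the assertions preceding \eqref{cross}.

The functions $G^\e$ need not be uniformly bounded, so we use H\"older norms of $F^\e$ instead. By \eqref{F} and the Cauchy-Schwarz inequality,
\[
|F^\e(t+h)-2F^\e(t)+F^\e(t-h)|=|E[X_{t,t+h}X_{0,h}\tp]|\le Ch
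\]
for $t\ge0$, and by symmetry the bound holds for all $t$. Thus doubling $h$ changes the quotient $(F^\e(t+h)-F^\e(t))/h$ by at most $C$. Doubling until the step has order one gives $|F^\e(t+h)-F^\e(t)|\le Ch\log(2/h)$ for $h\le1$ and bounded $t$. By interpolation, $F^\e\to F^0$ locally in the $\frac23$-H\"older norm.

By Young's inequality \cite[Section 4.1]{FH}, $\int g_1\,dg_2$ is continuous in $(g_1,g_2)$ for that norm. Hence such an integral converges whenever $g_1,g_2$ are linear combinations of values, translates and reflections of entries of $F^\e$. By Wick's theorem, the left side of \eqref{cross} is
\[
\int_0^tE[X^l_uX^l_{c,d}]\,d_uE[X^j_uX^j_{a,b}]+\int_0^tE[X^l_uX^j_{a,b}]\,d_uE[X^j_uX^l_{c,d}].
\]
The same formula holds for $B$ and $\BB$ by the It\^o isometry. This proves \eqref{cross}.

By \eqref{cov}, $\Var\XX^0_{0,1}$ is the sum over $j,l$ of the integrals over $(u,v)\in[0,1]^2$ of
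\begin{multline*}
\big(G^\e_{ll}(v)-G^\e_{ll}(v-u)\big)\big(G^\e_{jj}(u-v)-G^\e_{jj}(u-1)\big)\\
+\big(G^\e_{jl}(v)-G^\e_{jl}(v-u)\big)\big(G^\e_{jl}(u)-G^\e_{jl}(u-v)\big).
\end{multline*}
With $G^0$ in place of $G^\e$ this expression is $\Sigma_{ll}\Sigma_{jj}1_{v<u}$, and the total is $\Var\BB_{0,1}$. Expand it into eight products. Six of them have a factor that depends on only one variable. Integrating first in the other variable turns each into a Young integral of the above type, so it converges to its value at $G^0$.

By \eqref{G}, the remaining two products sum over $j,l$ to $\Theta(G^\e(u-v))$. Their integral is $2\int_0^1(1-u)\Theta(G^\e(u))\,du$. Finally, $\Theta(G^\e)-\Theta(\Gamma)-\Theta(\Gamma-G^\e)$ is linear in $\Gamma-G^\e$, and
\[
\int_0^1(1-u)(\Gamma-G^\e(u))\,du=\int_0^1(F^0-F^\e)\to0 .
\]
This proves \eqref{var}.
\end{proof}

\subsection{Sufficiency and necessity}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
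\emph{Sufficiency.} In case (i) apply Theorem~\ref{thm:general}. In case (ii) we check the hypotheses of Proposition~\ref{prop:transfer}.

Condition (b) is the classical criterion for ergodicity of a Gaussian process. To see that it suffices, let $U$ and $V$ be finite linear combinations of values of $\eta$, and let $V_t$ be the time shift of $V$. Then $|\Cov(e^{iU},e^{iV_t})|\le C|\Cov(U,V_t)|$, and the Ces\`aro means of the right side tend to zero.

By (c) and \eqref{var}, $\Var\XX^0_{0,1}\to\Var\BB_{0,1}$. For $\e$ bounded away from zero, this variance is bounded by Lemma~\ref{lem:gauss}. The law of $\XX^0_{s,s+t}$ at parameter $\e$ is that of $t\XX^0_{0,1}$ at parameter $\e/t$. Hence $\Var\XX^0_{s,t}\le C(t-s)^2$ and $\Var\XX^0_{0,t}\to\Var\BB_{0,t}$. Lemma~\ref{lem:area} and the equivalence of norms now give \eqref{mom} for $d=0$ and all $q$.

Consider \eqref{riemann} with $d=0$. The variances of its left side and of its first sum converge to their Brownian values. By \eqref{cross}, so does their covariance. The variance of the second sum therefore tends to its Brownian value $t^2(\tr\Sigma)^2/(2N)$, while its mean tends to $t\Gamma$. As in Section~\ref{sec:verify}, the finite-dimensional distributions converge. Propositions~\ref{prop:transfer} and~\ref{prop:crit} finish this direction.

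\emph{Necessity.} Suppose that $\eta$ has a diffusion limit for finite ratios. Consider the system
\[
\dot y_t=\xi_t,\qquad\dot y'_t=\xi_t,\qquad\dot M_t=\xi_ty_t\tp,\qquad\dot M'_t=\xi_t(y'_{t-d})\tp,
\]
with zero past. The components of $y'$ have delay $d=c\e$ and all others have delay zero. The cutoff argument in the proof of Proposition~\ref{prop:crit} extends the assumed convergence to this system. Thus
\begin{equation}\label{test}
(X_1,\XX^0_{0,1},\XX^d_{0,1})\to\big(B_1,\BB_{0,1}+A(0),\BB_{0,1}+A(c)\big)\quad\text{in law}.
\end{equation}
The entries on the left satisfy $\|\cdot\|_4\le C\|\cdot\|_2$. By the Paley-Zygmund inequality, tightness forces them to be bounded in $L^2$, hence in $L^4$. So their means and covariances converge.

Since $E\XX^0_{0,1}=F^\e(1)$, we get (a) with $\Gamma=A(0)$. The covariance of $X_1$ gives $\Sigma=\Gamma+\Gamma\tp$. Then \eqref{var} gives (c).

Next, $\Var(\XX^0_{0,1}-\XX^d_{0,1})\to0$. By \eqref{undelay}, this difference equals \eqref{ergavg} with $t=1$ and $c_p=c$, up to $O(\e)$ in $L^2$. Let $\mu_j$ be the spectral measure of $\eta^j$, and put $g(\lambda)=\int_0^ce^{-i\lambda r}dr$. By Wick's theorem, the $(j,j)$ entry of \eqref{ergavg} has variance
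\[
\frac12\iint|g(\lambda)+g(\nu)|^2\,\Big|\e\int_0^{1/\e}e^{i(\lambda+\nu)v}dv\Big|^2\mu_j(d\lambda)\mu_j(d\nu).
\]
By dominated convergence this tends to $2\sum_\lambda\mu_j(\{\lambda\})^2(\sin(c\lambda)/\lambda)^2$, where the quotient is read as $c$ at $\lambda=0$. The limit vanishes for every $c>0$, so $\mu_j$ has no atoms. The cross-spectral measures are absolutely continuous with respect to $\sum_j\mu_j$, so they have none either. Wiener's lemma gives (b).

Finally, suppose that $\eta$ has a diffusion limit for all ratios. Then \eqref{test} also holds with $d=\sqrt\e$ and $c=\infty$. By \eqref{mean},
\[
F^\e(1)-F^\e(\sqrt\e)-(1-\sqrt\e)\,G(\e^{-1/2})\to A(\infty).
\]
The first two terms converge. Hence $G(t)$ has a limit as $t\to\infty$, and by (a) the limit is $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

Put $h=\delta^*+\tau$, and let $S$ be defined with $A_p=\int_{\delta_p}^\infty R$. In this section $O(r)$ denotes a random variable whose $L^q$ norm is at most $C_qr$ for every $q$, with constants as in the theorem. We show that $x$ solves the limiting equation up to a small defect, and then deduce the three parts.

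\subsection{The defect in the limiting equation}

The integration by parts in \cite{HMW} produces terms $\tau_j\xi^j_t\xi^l_{t-\delta_p}$. These have size $\sqrt{\tau_j/\tau_l}$, which is unbounded when the time scales are unrelated. We avoid them by summing by parts on the grid $t_k=kh$.

\begin{lemma}\label{lem:defect}
The process
\[
U_t=x_t+\sigma(x_t)Z_t-x_0-\int_0^t(f+S)(x_u)\,du-\int_0^t\sigma(x_u)\,dW_u
\]
satisfies $\sup_{t\le T}|U_t|=O(\sqrt h)$.
\end{lemma}

\begin{proof}
\emph{Step 1: sharp local bounds.} Take $\alpha=\frac25$. Then $K=O(1)$, by Section~\ref{sec:noise}, \eqref{past} and the equivalence of Gaussian moments. Lemmas~\ref{lem:gauss} and~\ref{lem:apriori} give $\rho_{s,t}=O(t-s)$ on $[t_*,T]$. With \eqref{layer} and \eqref{split} we obtain, on $[t_*-\delta^*,T]$,
\[
\rho_{s,t}=O(t-s),\qquad x_{s,t}=O(\sqrt{t-s}),\qquad Y_{s,t}=O(\sqrt{t-s}).
\]
The bound on $x_{s,t}$ also holds on $[0,T]$. By H\"older's inequality, the right side of \eqref{key} is $O((t-s)^{3/2})$. Minkowski's inequality in \eqref{dyadic} then gives
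\begin{equation}\label{sharpJ}
J_{s,t}=O\big((t-s)^{3/2}\big),\qquad t_*\le s\le t\le T .
\end{equation}

\emph{Step 2: reduction to the grid.} Let $\underline u$ be the last grid point not exceeding $u$, and put
\[
V_t=U_t+\int_0^t\big(\sigma(x_u)-\sigma(x_{\underline u})\big)\,dW_u .
\]
By the BDG inequality, $\sup|V-U|=O(\sqrt h)$, so it is enough to bound $V$. Kolmogorov's criterion, rescaled to $[0,2h]$, shows that the suprema of $|x_{0,t}|$ and $|Z_t|$ on that interval are $O(\sqrt h)$. Hence $\sup_{t\le2h}|V_t|=O(\sqrt h)$.

Let $s=t_k$ with $k\ge2$, so that $s\ge2\delta^*\ge t_*$, and let $s\le t\le t_{k+1}\wedge T$. By \eqref{Z},
\begin{multline}\label{V}
V_{s,t}=\rho_{s,t}-\int_s^t(f+S)(x_u)\,du+\big(\sigma(\hat x_s)-\sigma(x_s)\big)X_{s,t}\\
+\big(\sigma(x_t)-\sigma(x_s)\big)Z_t .
\end{multline}
Lemma~\ref{lem:apriori} bounds this by $CK^7(h^{4/5}+h^{2/5}\sup|Z|)$, simultaneously for all such $s,t$. By \eqref{supZ} the bound is $O(h^{4/5})$. It remains to estimate sums of increments over complete grid intervals.

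\emph{Step 3: one grid interval.} Let $s=t_k$ and $t=t_{k+1}\le T$, with $k\ge2$. Step 1 and Taylor's formula give
\begin{align*}
\sigma(\hat x_s)-\sigma(x_s)&=-\sum_p\big(X_{s_p,s}\cdot\sigma_p(x_s)\big)\partial_p\sigma(x_s)+O(h),\\
\sigma(x_t)-\sigma(x_s)&=\sum_p\big(X_{s,t}\cdot\sigma_p(x_s)\big)\partial_p\sigma(x_s)+O(h).
\end{align*}
Insert these and \eqref{sharpJ} into \eqref{V}. Since $\hat x_s-x_s$ and $Y_{s_p}-\sigma(x_s)$ are $O(\sqrt h)$, we get
\begin{equation}\label{step}
V_{s,t}=\sum_p\partial_p\sigma(x_s)\,N^p_k\,\sigma_p(x_s)+O(h^{3/2}),
\end{equation}
where
\[
N_k^p=\XX^{\delta_p}_{s,t}-X_{s,t}X_{s_p,s}\tp+Z_tX_{s,t}\tp-hA_p .
\]
There are at most $T/h$ intervals, so the absolute values of the errors in \eqref{step} add up to $O(\sqrt h)$.

The matrix $N^p_k$ is $O(h)$ and $\F_{t_{k+1}}$-measurable. Its first two terms combine to $\int_s^t\xi_u(X_{u-\delta_p}-X_s)\tp du$. By \eqref{G} and \eqref{Z}, with $\Gamma=\int_0^\infty R$,
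\[
EN^p_k=\int_0^h\big(G(u)-G(\delta_p)\big)du+\int_0^h\big(\Gamma-G(u)\big)du-hA_p=0 .
\]

\emph{Step 4: decay of conditional means.} We claim that
\begin{equation}\label{mix}
E[N^p_k\mid\F_{t_i}]=O\big(he^{-(k-i)/2}\big),\qquad0\le i\le k .
\end{equation}
This is clear for $i=k$. For $i<k$, note that $N^p_k$ involves $\xi$ and $Z$ only at times at least $t_{k-1}\ge t_i$. Let $\xi'$ and $Z'$ be the parts of the integrals \eqref{ma} over $(-\infty,t_i]$. The remaining parts are centered and independent of $\F_{t_i}$. So the conditional mean equals $N'-EN'$, where $N'$ is formed like $N^p_k$ from $\xi'$ and $Z'$. For $u,a,b\ge t_{k-1}$,
\[
\Big|E\Big[\xi'_u\int_a^b(\xi'_r)\tp dr\Big]\Big|
=\Big|\int_{-\infty}^{t_i}\varphi(u-v)\big(\Phi(a-v)-\Phi(b-v)\big)\tp dv\Big|
\le2L^2e^{-(k-1-i)},
\]
because $h\ge\tau$. Now \eqref{mix} follows from Lemma~\ref{lem:gauss}, applied to $\xi'_u1_{u\ge t_{k-1}}$, and from $Z'_t=O(\sqrt\tau)$.

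\emph{Step 5: summation.} We use Gordin's decomposition \cite{gordin}. Write $N_k=(N^p_k)_p$, and write the main term of \eqref{step} as $g_kN_k$. The linear maps $g_k$ are bounded and $\F_{t_k}$-measurable, and $g_{k+1}-g_k=O(\sqrt h)$. Put $\chi_i=\sum_{k\ge i}E[N_k\mid\F_{t_i}]$, summing over $k$ with $t_{k+1}\le T$. By \eqref{mix}, $\chi_i=O(h)$. The variables $D_k=N_k+\chi_{k+1}-\chi_k$ are martingale differences of size $O(h)$, and
\[
\sum_{k=2}^{\ell-1}g_kN_k=\sum_{k=2}^{\ell-1}g_kD_k+\sum_{k=2}^{\ell-1}(g_{k+1}-g_k)\chi_{k+1}+g_2\chi_2-g_\ell\chi_\ell .
\]
The maximum over $\ell$ of the first sum is $O(\sqrt h)$ by the BDG inequality. The second sum has at most $T/h$ terms, each $O(h^{3/2})$. Finally, $\|\max_\ell|\chi_\ell|\|_q\le Ch^{1-1/q}\le C\sqrt h$ for $q\ge2$.
\end{proof}

\subsection{Upper bounds and convergence}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i) and (iii)]
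For (i), the function $b=f+S$ is Lipschitz with a uniform constant, since $|A_p|\le L^2$. The process $\zeta_t=x_t-\bar x_t+\sigma(x_t)Z_t$ satisfies
\[
\zeta_t=U_t+\int_0^t\big(b(x_u)-b(\bar x_u)\big)du+\int_0^t\big(\sigma(x_u)-\sigma(\bar x_u)\big)dW_u .
\]
By \eqref{Z}, $\|x_u-\bar x_u\|_q\le\|\zeta_u\|_q+C\sqrt\tau$. Lemma~\ref{lem:defect} and the BDG and Gronwall inequalities give $\sup|\zeta|=O(\sqrt h)$. With \eqref{supZ} this proves \eqref{rate2}. It follows that $\sup|(\sigma(x)-\sigma(\bar x))Z|=O(h^{4/5})$, which proves \eqref{rate1}.

For (iii), let $S$ be defined with the limiting matrices $A_p$. Lemma~\ref{lem:defect} and \eqref{supZ} show that
\[
x_t=x_0+\tilde U_t+\int_0^t(f+S)(x_u)\,du+\int_0^t\sigma(x_u)\,dW_u ,
\]
where $\tilde U$ is adapted and tends to zero uniformly in probability. We finish as in \cite{HMW}, using \cite[Theorem 5.4 and Corollary 5.6]{KP}. That result says that solutions of such perturbed equations with continuous coefficients converge uniformly in probability to the solution of the unperturbed equation, provided the latter is global and strongly unique.
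\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
With proportional time scales, $\bar x$ does not depend on $\e$. We can write $Z_t=\sqrt{\e/2}\,\diag(\sqrt{d_j})\,z_{t/\e}$, where $z$ has independent stationary OU components of variance one and a law independent of $\e$. For a unit vector $v$, the process $v\cdot z$ is continuous, stationary and Gaussian, with variance one and exponentially decaying covariance. The maximum of such a process over $[0,N]$, divided by $\sqrt{2\log N}$, tends to one in probability \cite{pickands}.

So every sequence $\e\to0$ has a subsequence along which, almost surely,
\[
\max_{t\in I}\,v\cdot z_{t/\e}\big/\sqrt{2\log(1/\e)}\to1
\]
for all dyadic subintervals $I$ of $[0,T]$ and all $v$ in a countable dense set of unit vectors. Using finite nets of the sphere, we deduce that $\max_I|Mz_{t/\e}|/\sqrt{2\log(1/\e)}\to\|M\|_{\rm op}$ for all matrices $M$ simultaneously. Approximate the continuous function $\sigma(\bar x_t)\diag(\sqrt{d_j})$ uniformly by step functions. It follows that $\sup|\sigma(\bar x)Z|/\sqrt{\e\log(1/\e)}$ converges in probability to the right side of \eqref{const}. By \eqref{rate1}, \eqref{const} holds in probability, and by \eqref{rate2} it holds in every $L^q$.

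For the last assertion, take two independent OU noises with correlation time $\tau$, zero past, all delays equal to $\delta$, and the system
\[
\dot x^1_t=\xi^1_t,\qquad\dot x^2_t+i\dot x^3_t=\exp(ix^1_{t-\delta})\,\xi^2_t .
\]
Here $S=0$. It suffices to consider $q=2$. We have $x^1_t-\bar x^1_t=Z^1_0-Z^1_t$. By the preceding argument, the supremum of its modulus has $L^2$ norm at least $c\sqrt{\tau\log(1/\tau)}$ for small $\tau$. This settles the case $\delta\le2\tau\log(1/\tau)$.

Suppose that $\delta>2\tau\log(1/\tau)$. The error in $x^2+ix^3$ at time $T$ is $\int_{-\infty}^Tg(s)\,dW^2_s$, where $g$ is independent of $W^2$ and, for $0<s<T$,
\[
g(s)=\int_s^T\tau^{-1}e^{-(t-s)/\tau}\exp(iX^1_{t-\delta})\,dt-\exp(iW^1_s).
\]
Let $s\ge\delta$. The part of this integral with $t\ge s+\delta/2$ has modulus at most $e^{-\delta/(2\tau)}\le\tau\le\delta$. The rest is $\F_{s-\delta/2}$-measurable. The $L^2$ distance from $\exp(iW^1_s)$ to the $\F_{s-\delta/2}$-measurable variables is $(1-e^{-\delta/2})^{1/2}$. Hence $\|g(s)\|_2\ge c\sqrt\delta$ for small $\delta$. The It\^o isometry, conditionally on $W^1$, completes the proof.
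\end{proof}

\section{Discussion}\label{sec:disc}

When the covariance has a convergent integral, the coefficient $A_p$ of the noise-induced drift is the tail of that integral beyond the delay. The factor $\frac12e^{-\delta_p/\tau_j}$ of \cite{HMW} is this tail for OU noise. The bound \eqref{rate2} is uniform in the ratios $\delta_p/\tau_j$. It therefore covers the whole transition from the Stratonovich to the It\^o equation, including both ends, and allows different components to be in different regimes. By \eqref{rate1}, the logarithm comes entirely from the explicit term $\sigma(\bar x)Z$.

For non-Gaussian noise, Propositions~\ref{prop:transfer} and~\ref{prop:crit} show that delays of the order of the correlation time need no further mixing assumption. The hypotheses are the iterated invariance principle and moment bounds used without delay in \cite{KM}. They are verified there for H\"older observables of Axiom~A flows, so these chaotic noises are covered. A similar use of the ergodic theorem to compute a correction to iterated integrals appears in \cite[Section 3]{KM}.

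We end with three examples that show the roles of the hypotheses.

\emph{Convergence to white noise is not enough.} Condition (c) is empty when $n=1$, but for $n=2$ it does not follow from (a) and (b). Let $\nu_k$ be the uniform probability measure on $[2^{-k},2^{-k}+2^{-k^2}]$. Take two independent copies of the scalar Gaussian noise with
\[
R(u)=\sum_{k\ge1}\frac1{\sqrt k}\int\lambda\cos(\lambda u)\,\nu_k(d\lambda),\qquad
G(u)=\sum_{k\ge1}\frac1{\sqrt k}\int\sin(\lambda u)\,\nu_k(d\lambda).
\]
The spectral measure has no atoms, so (b) holds. The mean over $[0,N]$ of the $k$th term of $G$ is at most $Ck^{-1/2}\min(2^{-k}N,2^k/N)$, so (a) holds with $\Gamma=0$. In (c) the function $\Theta$ equals $2G^2$. The terms of $G$ with $2^k>N$ have a uniformly bounded sum on $[0,N]$. For the others, use
\[
\frac1N\int_0^N\Big(1-\frac uN\Big)\sin(\lambda u)\sin(\lambda'u)\,du
=\frac{\omega(N(\lambda-\lambda'))-\omega(N(\lambda+\lambda'))}2,
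\]
where $\omega(y)=(1-\cos y)/y^2\ge0$. The negative terms have a bounded sum, since $\omega(N(\lambda+\lambda'))\le(N^2\lambda\lambda')^{-1}$. The diagonal terms with $2^k\le N\le2^{k^2}$ contribute at least $c\sum1/k$ over this range, which tends to infinity.

Adding independent OU noises makes $\Sigma=I$, preserves (a) and (b), and changes $\Gamma-G$ by a bounded function. The resulting noise is ergodic and $X$ converges to a Wiener process. Yet \eqref{var} shows that $\Var\XX^0_{0,1}\to\infty$, so the solutions of the system used in \eqref{test} are not even tight.

\emph{The two parts of Theorem~\ref{thm:iff} differ.} Let $n=1$ and $R(u)=\cos(2u)\prod_{k\ge1}\cos(3^{-k}u)$. The spectral measure has no atoms and is supported away from zero, so (a)--(c) hold. But $R$ is uniformly continuous and $R(2\pi3^N)$ is a nonzero constant, so $G$ has no limit.

\emph{A continuous past condition is not enough.} Let $R(u)=(1+|u|)^{-1/2}\cos u$. This covariance is not absolutely integrable, but it satisfies Theorem~\ref{thm:iff}(i). With $\delta=\e^{1/4}$ we have
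\[
E\Big|\int_0^\delta e^{iu/\e}\xi^\e_u\,du\Big|^2\ge c\,\e\,(\delta/\e)^{3/2}\to\infty .
\]
By the uniform boundedness principle, there is $\phi\in C[-1,0]$ for which the Gaussian variables $\int_0^\delta\phi(u-\delta)\xi^\e_u\,du$ have unbounded variance as $\e\to0$. So the solutions of $\dot x^1_t=0$, $\dot x^2_t=x^1_{t-\delta}\xi^\e_t$ with past $(\phi,0)$ are not tight.

\section{Conclusion}\label{sec:concl}

We have determined exactly which stationary Gaussian noises admit a small delay and correlation time limit, and have expressed the noise-induced drift through the covariance. For the model of \cite{HMW} we have removed the proportionality of the time scales and found the optimal order of the error, with its exact leading term in the proportional case. Our rate, and our treatment of merely continuous drifts, are limited to the moving averages \eqref{ma}--\eqref{kernel}. For non-Gaussian noise we have given sufficient conditions only.

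\end{document}
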